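\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bL}{\mathbf L}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Continued fractions and Somos relations\\ from arbitrary algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
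\maketitle

\begin{abstract}
\noindent
Hone showed that continued fractions on hyperelliptic curves generate integrable maps, and that in genus two their Hankel determinants satisfy a Somos-8 relation. We remove the hyperelliptic hypothesis and prove a converse. For algebraic functions of any degree, the Jacobi--Perron algorithm gives an integrable symplectic map on a space of Lax matrices. On any curve of genus $g$, the associated block Hankel determinants satisfy a Somos relation of order $2^{g+1}$, and this order is optimal in every degree and genus. The main result is that Somos relations characterize algebraic functions: provided that the convergents of formal series $f_1,\ldots,f_r$ do not eventually vanish, they form Somos sequences of finite rank if and only if $1,f_1,\ldots,f_r$ is a basis of an algebraic function field. In particular, the orthogonal polynomials of a series, in determinantal normalization, have finite rank exactly when the series is rational or quadratic.

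\medskip\noindent
{\bf Keywords:} Jacobi--Perron algorithm, Hankel determinant, Somos sequence, Lax pair.
\end{abstract}

\section{Introduction}

A Somos-$k$ relation for a sequence $(\tau_n)_{n\ge0}$ in a field is an identity
\begin{equation}\label{somos}
\sum_{0\le i\le k/2}\alpha_i\,\tau_{n+i}\tau_{n+k-i}=0\qquad(n\ge0),
\end{equation}
whose coefficients are independent of $n$ and not all zero. The familiar case $k=4$ is governed by an elliptic curve, and as a result one relation brings with it relations of all higher orders \cite{vdps}. To measure this, we say that $(\tau_n)$ has \emph{rank at most $R$} if, for every $k$, the matrix
\begin{equation}\label{rank}
\big(\tau_{n+i}\tau_{n+k-i}\big)_{n\ge0,\ 0\le i\le k}
\end{equation}
has rank at most $R$. Such a sequence satisfies a Somos-$k$ relation for each $k\ge2R$. For two-sided sequences this notion is due to Avdeeva and Bykovskii \cite{ab}, and the form used here is Beluhov's diamond rank \cite{bel}. Inserting or deleting finitely many initial terms does not affect finiteness of the rank.

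Hankel determinant formulae for Somos-4 were proved by Xin \cite{xin} and by Chang, Hu and Xin \cite{chx}. Hone \cite{hone} explained them by means of van der Poorten's continued fractions on hyperelliptic curves \cite{vdp}. He proved that one step of the expansion is an integrable symplectic map, and used computer algebra to show that the Hankel determinants in genus two satisfy a Somos-8 relation (Theorems 3.1 and 5.4 of the preprint). In genus $g$ he conjectured a theta function formula, and observed that it would give a relation of order at most $2^{g+1}$; compare \cite{beh}. Later work has dealt with Stieltjes fractions \cite{hrv} and with negative indices \cite{cl}, again for hyperelliptic curves.

This leaves two questions. What happens for algebraic functions of higher degree, and can transcendental series behave in the same way? For the second question the Hankel determinants alone carry too little information, since they fix only half of the coefficients of a J-fraction. The right objects turn out to be the orthogonal polynomials, normalized to have the Hankel determinants as their leading coefficients. Throughout, $K$ is a field of characteristic zero.

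\begin{thm}\label{quad}
Let $G=\sum_{j\ge0}s_jX^{-j-1}$ be any formal series over $K$, and let $x$ be an indeterminate. The sequence
$$D_n(x)=\det(xs_{i+j}-s_{i+j+1})_{0\le i,j<n}$$
has finite rank over $K(x)$ if and only if $G$ is rational or quadratic over $K(X)$.
\end{thm}

Lagrange's theorem fails over $\C(X)$, because periodicity of a quadratic continued fraction requires a torsion point on a Jacobian \cite{ar}. Theorem \ref{quad} restores it, with finite rank in place of periodicity.

To state the result in arbitrary degree, put $\F=K(X)$ and $\hat\F=K((X^{-1}))$. For $h\in\hat\F$, let $\lfloor h\rfloor$ be its polynomial part and $\{h\}=h-\lfloor h\rfloor$. Take a column vector $\bff=(f_1,\ldots,f_r)^T$ with entries in $X^{-1}K[[X^{-1}]]$, and set
$$m=r+1,\qquad \Psi=(1,f_1,\ldots,f_r)^T,\qquad e_{rk+l}=X^kf_l\quad(k\ge0,\ 1\le l\le r).$$
Let $s_{ij}$ be the coefficient of $X^{-j-1}$ in $e_i$, and define
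\begin{equation}\label{dets}
\Delta_n=\det(s_{ij})_{\substack{1\le i\le n\\0\le j<n}},\qquad
D_n(X)=\begin{vmatrix}s_{10}&s_{11}&\cdots&s_{1n}\\ \vdots&\vdots&&\vdots\\ s_{n0}&s_{n1}&\cdots&s_{nn}\\ 1&X&\cdots&X^n\end{vmatrix},\qquad
\bp_n=\lfloor D_n\Psi\rfloor,
\end{equation}
with $\Delta_0=D_0=1$. The block Hankel determinant $\Delta_n$ is the coefficient of $X^n$ in $D_n$. The \emph{convergent} $\bp_n\in K[X]^m$ lists the denominator and the numerators of the simultaneous Pad\'e approximant to $\bff$; see \cite{ns}.

\begin{thm}\label{main}
{\rm(a)} Suppose that $1,f_1,\ldots,f_r$ is a basis of a field extension of $\F$. Then $(\Delta_n)$ has finite rank over $K$, and for every row vector $\xi\in K^r$ the sequence of polynomials $(1,\xi)\bp_n$ has finite rank over $\F$.

{\rm(b)} Conversely, suppose that $D_n\ne0$ for infinitely many $n$, and that $(1,\xi)\bp_n$ has finite rank over $\F$ for every $\xi\in K^r$. Then $1,f_1,\ldots,f_r$ is a basis of a field extension of $\F$.
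\end{thm}

With $f_l=G^l$, this is a criterion for $G$ to be algebraic of degree $r+1$. No smoothness or genericity is assumed, and the determinants may have infinitely many zeros. The non-vanishing condition in (b) cannot be dropped, since $D_n$ is eventually zero whenever $1,f_1,\ldots,f_r$ are linearly dependent.

Section \ref{cfs} describes the Jacobi--Perron continued fraction on an arbitrary curve. In section \ref{lax} we show that it defines an integrable symplectic map (Theorem \ref{int}), which is Hone's map when $r=1$. Section \ref{theta} expresses $\Delta_n$ in theta functions. In section \ref{som} we obtain the optimal order $2^{g+1}$ for every $r$ and $g$ (Theorem \ref{order}) and prove Theorem \ref{main}(a). These sections use classical methods, namely Krichever's construction of difference operators from a curve with two marked points \cite{kr}, Beauville's description of spectral curves \cite{beau}, and Fay's identity \cite{fay}. The link between Hermite--Pad\'e approximation of algebraic functions and Jacobians is also well established \cite{nut,bc,kpsc}.

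The converse, for which we know of no precedent, is proved in section \ref{conv}. Its proof is independent of sections \ref{lax}--\ref{som}, and recovers a Lax matrix from the Somos relations by linear algebra. An appendix contains the degeneration argument needed for optimality.

\section{Continued fractions for algebraic functions}\label{cfs}

We write $\deg$ for the degree in $X$ on $\hat\F$, with $\deg0=-\infty$. The degree of a vector or matrix is the largest degree of an entry.

For $q\in K[X]$, let $\lambda_i(q)$ be the coefficient of $X^{-1}$ in $qe_i$, so that $\lambda_i(X^j)=s_{ij}$. The polynomial $q=D_n$ solves
\begin{equation}\label{orth}
\deg q\le n,\qquad \lambda_1(q)=\cdots=\lambda_n(q)=0,
\end{equation}
and if $D_n\ne0$ then it spans the space of solutions. It follows from (\ref{orth}) that
\begin{equation}\label{approx}
\deg\{D_nf_l\}<-n/r\qquad(1\le l\le r).
\end{equation}
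A linear relation between $1,f_1,\ldots,f_r$ over $\F$ gives one between the $\lambda_i$ over $K$, and so forces $D_n=0$ for large $n$.

We first show that the convergents are themselves block Hankel determinants.

\begin{propn}\label{ident}
For $h=1+\xi\bff$ with $\xi\in K^r$,
$$D_n(x;\bff)=\Delta_n\big(\{(x-X)\bff\}\big),\qquad (1,\xi)\bp_n=D_n(X;\bff/h).$$
\end{propn}
\begin{proof}
Column operations in (\ref{dets}) give $D_n(x)=\det(xs_{ij}-s_{i,j+1})$, which is the first formula. For the second, the map $Tq=\lfloor hq\rfloor$ is unitriangular on polynomials of degree at most $n$, and $(1,\xi)\bp_n=TD_n$. Let $\lambda_i'$ be the functionals of $\bff/h$. If $i=rk+l$, then $\lambda_i(q)-\lambda_i'(Tq)$ is the coefficient of $X^{-1}$ in $e_ih^{-1}\{hq\}$. As $\deg(e_ih^{-1})<k$, this involves only the first $k$ coefficients of $\{hq\}$, which are combinations of $\lambda_1(q),\ldots,\lambda_{rk}(q)$. So the functionals $\lambda_i'T$ are obtained unitriangularly from the $\lambda_i$. Writing $\mathrm{ev}_x$ for evaluation at $x$, we get
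$$D_n(x;\bff/h)=\det(\lambda_1'T,\ldots,\lambda_n'T,\mathrm{ev}_xT)=\det(\lambda_1,\ldots,\lambda_n,\mathrm{ev}_xT)=(TD_n)(x).\qedhere$$
\end{proof}

One step of the Jacobi--Perron algorithm replaces $\bff$ by the vector $\tilde\bff$ defined by
\begin{equation}\label{jp}
\frac{f_{l+1}}{f_1}=a_l+\tilde f_l\quad(1\le l<r),\qquad \frac1{f_1}=a_r+\tilde f_r,
\end{equation}
where the $a_l$ are the polynomial parts. If $\Delta_1\ne0$, then $a_1,\ldots,a_{r-1}$ are constants and $a_r$ has degree one. For $r=1$ this is one line of a J-fraction.

The next result performs $p$ steps at once, up to scaling, and allows the intermediate determinants to vanish. Let $\cU_n=K[X]+Ke_1+\cdots+Ke_n$, so that $X\cU_n\subset\cU_{n+r}$.

\begin{propn}\label{tail}
If $p\ge1$ and $\Delta_p\ne0$, then there are series
\begin{equation}\label{psi}
\psi_0\in\cU_p,\qquad \psi_l\in e_{p+l}+\cU_p\quad(1\le l\le r)
\end{equation}
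with $\psi_l=\delta_{l0}X^{-p}+O(X^{-p-1})$ for $0\le l\le r$. The vector $\bff'$ with entries $f_l'=\psi_l/\psi_0$ satisfies $\Delta_{p+n}(\bff)=\Delta_p(\bff)\Delta_n(\bff')$ for all $n\ge0$.
\end{propn}
\begin{proof}
Since $\Delta_p\ne0$, the terms of degree at least $-p$ in an element of $\cU_p$ can be prescribed freely. This gives the $\psi_l$. For $i=rk+l$, the series
$$\psi_0\{X^kf_l'\}=X^k\psi_l-\lfloor X^kf_l'\rfloor\psi_0$$
lies in $e_{p+i}+\cU_{p+rk}$, so it may replace $e_{p+i}$ in the determinant $\Delta_{p+n}(\bff)$. Its degree is less than $-p$, so the resulting matrix is block triangular. The second diagonal block has determinant $\Delta_n(\bff')$, because multiplication by $X^p\psi_0$ acts unitriangularly on coefficients.
\end{proof}

Now take $K=\C$. Let $\cC$ be a compact Riemann surface of genus $g\ge1$, and let $X$ be a function on $\cC$ with polar divisor $P+rQ$, where $P\ne Q$. Such a function exists for every $\cC,P,Q$ once $r\ge2g$. Functions on $\cC$ become elements of $\hat\F$ by expansion at $P$.

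Write $\cL(\cdot)$ for Riemann--Roch spaces, and let $\Gamma$ be an effective divisor of degree $g$ with $\cL(\Gamma-P)=0$. Then $P\notin\Gamma$, and $\cL(\Gamma-P+nQ)$ has dimension $n$ for $n\ge0$. We call $\bff$ \emph{adapted to $\Gamma$} if
\begin{equation}\label{adapt}
f_l\in\cL(\Gamma-P+lQ)\setminus\cL(\Gamma-P+(l-1)Q)\qquad(1\le l\le r).
\end{equation}
This determines $\bff$ up to a constant invertible lower triangular matrix. The function $G$ expanded in \cite{hone} is the case $r=1$, with $P,Q$ the two points at infinity on a hyperelliptic curve.

\begin{propn}\label{shift}
If $\bff$ is adapted to $\Gamma$ and $\Delta_1\ne0$, then $\tilde\bff$ is adapted to a divisor $\tilde\Gamma$ that is linearly equivalent to $\Gamma+Q-P$.
\end{propn}
\begin{proof}
Write the divisor of $f_1$ as $\tilde\Gamma+P-\Gamma-Q$. Then $\tilde\Gamma$ is effective of degree $g$, and does not contain $Q$. For any divisor $Z$, division by $f_1$ maps $\cL(\Gamma+Q-P+Z)$ onto $\cL(\tilde\Gamma+Z)$. Taking $Z=-P$ gives $\cL(\tilde\Gamma-P)=0$, as the zero of $f_1$ at $P$ is simple. Taking $Z=lQ$ and $Z=(l-1)Q$ gives (\ref{adapt}) for $\tilde f_l$ when $l<r$. Finally $1/f_1\in\cL(\tilde\Gamma+P)$, and subtracting $a_r(X)$ produces a zero at $P$ and a pole of order exactly $r$ at $Q$.
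\end{proof}

\section{Lax pair and integrability}\label{lax}

Fix $d\ge1$ with $md>2$. Let $\mathcal M_d$ be the affine space of $m\times m$ polynomial matrices
\begin{equation}\label{laxm}
\bL(X)=\begin{pmatrix}\alpha&\bm\beta\\ \bm\gamma&\bm\delta\end{pmatrix}=\begin{pmatrix}1&0\\0&\mathbf N\end{pmatrix}X^d+O(X^{d-1}),
\end{equation}
where $\mathbf N$ is any strictly lower triangular $r\times r$ matrix. The equation $\bL\Psi=y\Psi$ says that $y=\alpha+\bm\beta\bff$ and
\begin{equation}\label{ricc}
(\alpha-\bm\delta)\bff=\bm\gamma-(\bm\beta\bff)\bff .
\end{equation}
Since $1-\mathbf N$ is unipotent, (\ref{ricc}) has a unique solution $\bff=O(X^{-1})$. Its coefficients are found recursively, and are polynomials over $\Z$ in the coefficients of $\bL$. A \emph{gauge transformation} is a conjugation by $\diag(1,\mathbf b)$ with $\mathbf b$ constant, invertible and lower triangular. It replaces $\bff$ by $\mathbf b\bff$.

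The characteristic polynomial has the form
\begin{equation}\label{spec}
\Phi(X,y)=\det(y-\bL)=y^r(y-X^d)+\sum_{a+db<md}H_{ab}X^ay^b .
\end{equation}
Over $\C$, complete the curve $\Phi=0$ using the coordinates $t=1/X$ and $\eta=y/X^d$, in which its equation is
$$\tilde\Phi(t,\eta):=t^{md}\Phi=\eta^r(\eta-1)+O(t)=0.$$
This adds the points $P=(0,1)$ and $Q=(0,0)$. By Bertini's theorem and inspection at these two points, a generic polynomial of the form (\ref{spec}) gives a smooth curve $\cC$. On it $X$ has polar divisor $P+rQ$, and if $r\ge2$ then $\eta$ is a local parameter at $Q$.

We use the following facts from \cite[\S1]{beau}. A smooth spectral curve is connected, of genus
\begin{equation}\label{genus}
g=\sum_{i=1}^r(id-1)=\tfrac12r(md-2).
\end{equation}
The constant conjugacy classes of matrices of degree at most $d$ with characteristic polynomial $\Phi$ correspond bijectively to the line bundles $\cF$ of degree $g-1$ on $\cC$ with $H^0(\cF)=0$. The matrices in the class are defined by $y\bm\sigma=\bL\bm\sigma$, where $\bm\sigma=(\sigma_0,\ldots,\sigma_r)^T$ runs over the bases of $H^0(\cF(P+rQ))$.

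\begin{propn}\label{corr}
Let $\Phi$ be any polynomial of the form (\ref{spec}) for which $\cC$ is smooth. The gauge classes in $\mathcal M_d$ with characteristic polynomial $\Phi$ correspond bijectively to the effective divisors $\Gamma$ of degree $g$ with $\cL(\Gamma-P)=0$. The solution of (\ref{ricc}) is adapted to $\Gamma$.
\end{propn}
\begin{proof}
As $H^0(\cF)=H^1(\cF)=0$, the sections of $\cF(P+rQ)$ restrict isomorphically to the subscheme $P+rQ$. The leading coefficient of $\bL$ describes multiplication by $\eta$ on these restrictions. This operator is the identity at $P$, and a single nilpotent Jordan block on $rQ$. Thus $\bL$ has the form (\ref{laxm}) exactly when $\sigma_0$ vanishes on $rQ$, while for $l\ge1$ the section $\sigma_l$ vanishes at $P$ and has order exactly $r-l$ at $Q$. Such bases exist, and are unique up to gauge and a common factor. If $\Gamma+rQ$ is the divisor of $\sigma_0$, then $\cF\cong\mathcal O(\Gamma-P)$, and the functions $f_l=\sigma_l/\sigma_0$ satisfy (\ref{adapt}). Since $h^0(\cF(P))=1$, the bundle $\cF$ and the divisor $\Gamma$ determine one another.
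\end{proof}

The step (\ref{jp}) can be written as $\Psi=f_1\mathbf M\tilde\Psi$, with a unimodular polynomial matrix $\mathbf M$. By Propositions \ref{shift} and \ref{corr}, for generic $\bL$ the discrete Lax equation
\begin{equation}\label{dlax}
\bL\mathbf M=\mathbf M\tilde\bL
\end{equation}
defines another matrix $\tilde\bL\in\mathcal M_d$, and induces a map $\varphi$ on gauge classes. By (\ref{genus}), there are exactly $g$ coefficients
\begin{equation}\label{hams}
H_{ab}\quad\text{with}\quad a+db\le rd-2 .
\end{equation}
Fix the other coefficients of $\Phi$, in any way that leaves the generic curve smooth. Let $\mathcal P$ be the resulting space of gauge classes with smooth spectral curve.

\begin{thm}\label{int}
The Jacobi--Perron map $\varphi$ is a birational, integrable symplectic map of the $2g$-dimensional space $\mathcal P$. More precisely, if $\Gamma=\sum_{i=1}^g(x_i,y_i)$, then $\varphi$ preserves $\omega=\sum_i\rd x_i\wedge\rd y_i$, and the $g$ functions (\ref{hams}) are independent first integrals in involution.
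\end{thm}
\begin{proof}
The equations $\Phi(x_i,y_i)=0$ are linear in the unknowns (\ref{hams}), with generically invertible matrix $(x_i^ay_i^b)$. Hence $\mathcal P$ is birational to $\mathrm{Sym}^g(\C^2)$, and $\omega$ is symplectic on a dense open set. On a level set of (\ref{hams}), each point $(x_i,y_i)$ moves on a fixed curve, so $\omega$ restricts to zero. The level sets are therefore Lagrangian, and the functions (\ref{hams}) are independent and in involution. On each level set $\varphi$ is translation by $Q-P$, so $\varphi$ is birational.

It remains to show that $\varphi^*\omega=\omega$. Let $\cC_B\to B$ be the family of spectral curves over a small ball around a generic point of $\mathcal P$. On its total space consider
$$\Omega=\rd X\wedge\rd y=-t^{-d-2}\,\rd t\wedge\rd\eta .$$
Each coefficient (\ref{hams}) occurs in $\tilde\Phi$ multiplied by $t^{md-a-db}$, and $md-a-db\ge d+2$. So near $t=0$ we have $\tilde\Phi_t\,\rd t+\tilde\Phi_\eta\,\rd\eta=t^{d+2}\vartheta$ for a holomorphic 1-form $\vartheta$, whence
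$$\tilde\Phi_\eta\,\Omega=-\rd t\wedge\vartheta,\qquad \tilde\Phi_t\,\Omega=-\vartheta\wedge\rd\eta .$$
The two partial derivatives have no common zero on the curve. Thus $\Omega$ is holomorphic on $\cC_B$. It restricts to zero on the sections $P$ and $Q$, along which $t$ and $\eta$ are constant.

The function $f_1/\Delta_1$ defines a finite map $\cC_B\to B\times\mathbb P^1$, and the trace of $\Omega$ under this map is a holomorphic 2-form. Its restriction to $B\times\{u\}$ does not depend on $u$, because holomorphic functions on $\mathbb P^1$ are constant. At $u=\infty$ the fibre is $\Gamma+Q$ and the restriction is $\omega$. At $u=0$ the fibre is $\tilde\Gamma+P$ and the restriction is $\varphi^*\omega$.
\end{proof}

\begin{remark}
For $r=1$ and $d=g+1$, take $\bL=\frac12(\bL_1+A\mathbf 1)$ in the notation of \cite{hone}. Then $\Phi=y^2-Ay-R$, and $\varphi$ is Hone's map. The case $r=d=2$ already gives non-hyperelliptic curves, of genus four. The view of such maps as canonical translations on Jacobians is that of Kuznetsov and Vanhaecke \cite{kv}, and the trace argument is the one Mumford used for zero-cycles on surfaces \cite{mum0}.
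\end{remark}

\section{Theta functions and block Hankel determinants}\label{theta}

Return to an arbitrary curve $\cC$, with $\bff$ adapted to $\Gamma$. Choose a local parameter $\zeta$ at $Q$ with $X=\zeta^{-r}$. If $\nu$ is the multiplicity of $Q$ in $\Gamma$, then $f_l=c_l\zeta^{-l-\nu}(1+O(\zeta))$ with $c_l\ne0$. Extend these constants by $c_{i+r}=c_i$. We call $\bff$ \emph{normalized} if they are all equal. This is automatic for $r=1$, and can always be arranged by rescaling the $f_l$.

Let $\theta$ be the Riemann theta function of $\cC$, with period matrix $\Pi$. Let $E(p,q)$ be the prime form, with $E(p,q)\sim p-q$ in a local coordinate, and write $\int_q^p$ for the vector of normalized abelian integrals. We recall two facts from \cite[Chapter II]{fay}. First, when $\theta(\bz_0)\ne0$, the Szeg\H o kernel
$$S(p,q)=\frac{\theta(\bz_0+\int_q^p)}{\theta(\bz_0)E(p,q)}$$
is, as a function of $p$, a meromorphic section of a line bundle $\cF$ that does not depend on $q$. Its only pole is a simple one at $q$. The bundles that arise in this way are exactly those of degree $g-1$ with $H^0(\cF)=0$. Second, there is Fay's identity \cite[Corollary 2.19]{fay},
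\begin{equation}\label{fay}
\det\big(S(p_i,q_j)\big)_{i,j=1}^n=\frac{\theta(\bz_0+\sum_i\int_{q_i}^{p_i})}{\theta(\bz_0)}\,\frac{\prod_{i<j}E(p_i,p_j)E(q_j,q_i)}{\prod_{i,j}E(p_i,q_j)} .
\end{equation}

\begin{thm}\label{thetaf}
Let $\bz=\int_Q^P$, and let $\bz_0$ correspond to $\cF=\mathcal O(\Gamma-P)$. There are non-zero constants $\hat b,\hat c$, with $\hat c$ independent of $\Gamma$, such that
\begin{equation}\label{thf}
\Delta_n=c_1\cdots c_n\,\hat b^n\hat c^{n^2}\,\frac{\theta(\bz_0+n\bz)}{\theta(\bz_0)}\qquad(n\ge0).
\end{equation}
\end{thm}
\begin{proof}
Expand $S(p,q)=\sum_{i\ge1}S_i(p)\zeta(q)^{i-1}$ around $q=Q$. The section $S_i$ is holomorphic away from $Q$, and $S_i=\zeta^{-i}+O(1)$ at $Q$. Hence $S_1,\ldots,S_n$ is a basis of $H^0(\cF(nQ))$.

Let $\rho$ be a meromorphic section of $\cF$ with divisor $\Gamma-P$. Write its leading terms as $\rho_Pt^{-1}$ at $P$, where $t=1/X$, and $\rho_Q\zeta^\nu$ at $Q$. The polynomial part of $X^kf_l$ has degree less than $k$. So $\{e_i\}$ is a function in $\cL(\Gamma-P+iQ)$, with leading term $c_i\zeta^{-i-\nu}$ at $Q$. It follows that $\rho\{e_i\}-\rho_Qc_iS_i$ is a combination of $S_1,\ldots,S_{i-1}$. Writing $[t^j]$ for a Taylor coefficient at $P$, and letting $1\le i,j\le n$, we obtain
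$$\Delta_n=\det\big([t^j]\{e_i\}\big)=\rho_P^{-n}\det\big([t^{j-1}]\rho\{e_i\}\big)=c_1\cdots c_n\Big(\frac{\rho_Q}{\rho_P}\Big)^n\det\big([t^{j-1}]S_i\big).$$
Divide (\ref{fay}) by the Vandermonde determinants in the $t(p_i)$ and the $\zeta(q_j)$, and let $p_i\to P$ and $q_j\to Q$. This gives
$$\det\big([t^{j-1}]S_i\big)=(-1)^{n(n-1)/2}E(P,Q)^{-n^2}\,\theta(\bz_0+n\bz)/\theta(\bz_0).$$
As $(-1)^{n(n-1)/2}=\ri^{n^2-n}$, the result follows.
\end{proof}

The case $r=1$ is the theta function formula conjectured at the end of section 5 of \cite{hone}.

\section{From algebraic functions to Somos relations}\label{som}

\begin{thm}\label{order}
Let $\bff$ be adapted and normalized, on any curve of genus $g\ge1$. Then $(\Delta_n)$ has rank at most $2^g$. For each $k\ge2^{g+1}$ it satisfies a Somos-$k$ relation whose coefficients do not depend on $\Gamma$.

For every $r\ge1$ and $g\ge1$, there is such an $\bff$ for which any relation (\ref{somos}) satisfied by $\Delta_n$, even for large $n$ only, has more than $2^g$ non-zero coefficients. In particular, the order $2^{g+1}$ cannot be lowered.
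\end{thm}
\begin{proof}
For $T\subset\{1,\ldots,g\}$, let
$$\Theta_T(\mathbf u)=\sum_{\mathbf n}\exp\big(\tfrac12\pi\ri\,\mathbf n\cdot\Pi\mathbf n+2\pi\ri\,\mathbf n\cdot\mathbf u\big),$$
where the sum is over those $\mathbf n\in\Z^g$ whose odd entries are exactly the ones indexed by $T$. Multiplying two theta series gives $\theta(\mathbf u+\mathbf w)\theta(\mathbf u-\mathbf w)=\sum_T\Theta_T(\mathbf u)\Theta_T(\mathbf w)$. With $j=k/2-i$, formula (\ref{thf}) therefore yields
\begin{equation}\label{factor}
\Delta_{n+i}\Delta_{n+k-i}=\gamma_{n,k}\,\hat c^{\,2j^2}\sum_T\Theta_T\big(\bz_0+(n+\tfrac k2)\bz\big)\,\Theta_T(j\bz),
\end{equation}
where $\gamma_{n,k}\ne0$ does not depend on $i$. The sum has $2^g$ terms, and each linear dependence between the vectors $\Theta(j\bz)\in\C^{2^g}$ gives a relation that is valid for all $\bz_0$. This proves the first part.

By Proposition \ref{indep} in the appendix, we can choose $(\cC,X)$ so that any $2^g$ of the vectors $\Theta(j\bz)$, with distinct $j\in\frac12\Z_{\ge0}$ congruent modulo 1, are independent. The determinant of $2^g$ consecutive vectors $\Theta(\bz_0+(n+k/2)\bz)$ is then an entire function of $\bz_0$ that is non-zero at $\bz_0=0$. Choose $\bz_0$ outside the zero sets of $\theta$ and of these countably many functions. By (\ref{factor}), any relation that holds for large $n$ now gives a dependence between the corresponding vectors $\Theta(j\bz)$, and so has more than $2^g$ terms.
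\end{proof}

\begin{exa}
{\bf Somos-4 from a cubic function:} Take $r=2$, $d=1$ and
$$\bL=\begin{pmatrix}X&-1&-1\\1&0&1\\0&X+1&0\end{pmatrix},\qquad \Phi=y^3-Xy^2-Xy+(X+1)^2 .$$
The curve is smooth of genus one. Choosing $\zeta$ so that $y\sim\zeta^{-1}$ at $Q$, we see from $yf_2=(X+1)f_1$ that $\bff$ is normalized. By (\ref{ricc}), the coefficients of $f_1$ and $f_2$ begin
$$1,1,4,12,45,170,677,2761,\ldots\quad\text{and}\quad1,2,7,23,88,339,1372,5653,\ldots .$$
The determinants $\Delta_n$ are $1,1,1,-1,-9,-41,-241,\ldots$, and Theorem \ref{order} gives
$\Delta_{n+4}\Delta_n=4\Delta_{n+3}\Delta_{n+1}-5\Delta_{n+2}^2$.
\end{exa}

An arbitrary basis of a function field is far from being adapted. We reach it through degenerate members of $\mathcal M_d$.

\begin{propn}\label{special}
For every $\bL\in\mathcal M_d$ with coefficients in $K$, the determinants $\Delta_n$ of the solution of (\ref{ricc}) have rank at most $r2^g$, with $g$ given by (\ref{genus}).
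\end{propn}
\begin{proof}
For generic complex $\bL$, Proposition \ref{corr} shows that (\ref{thf}) applies. On the rows of (\ref{rank}) with $n$ in a fixed class modulo $r$, the factor $c_1\cdots c_n$ merely rescales rows and columns. Each of these $r$ sets of rows thus has rank at most $2^g$, as in (\ref{factor}). The minors of size $r2^g+1$ are polynomials over $\Z$ in the coefficients of $\bL$, so they vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\E\subset\hat\F$ be the field with basis $1,f_1,\ldots,f_r$. We begin with $(\Delta_n)$, and may assume that it has infinitely many non-zero terms.

Write elements of $\hat\E=\E\otimes_\F\hat\F$ as $a=(a_0,\ldots,a_r)$ in this basis. The map $\epsilon(a)=a_0+\sum a_lf_l$ is an algebra homomorphism onto $\hat\F$. By separability $\hat\E$ is a product of fields, so it contains an idempotent $\iota$ with $\epsilon(\iota)=1$ and $\iota a=\epsilon(a)\iota$ for all $a$. Choose $p\ge1$ with $\Delta_p\ne0$ and $p>\deg\iota$, and take the series $\psi_l\in\E$ from Proposition \ref{tail}.

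For $1\le i\le r$ write $p+i=rk_i+i'$ with $1\le i'\le r$. The linear forms
$$\chi_0(a)=X^p\epsilon(a),\qquad \chi_i(a)=X^{-k_i}a_{i'}\quad(1\le i\le r)$$
are coordinates on $\hat\E$. Elements of $\cU_p$ have $\deg a_{i'}<k_i$, so (\ref{psi}) and the choice of $p$ give
$$\chi_i(\psi_l)=\delta_{il}+O(X^{-1}),\qquad \chi_i(\iota\psi_l)=\delta_{i0}\delta_{l0}+O(X^{-1})\qquad(0\le i,l\le r).$$
Hence $\psi_0,\ldots,\psi_r$ is a basis of $\E$, in which multiplication by $\iota$ has the matrix $\diag(1,0,\ldots,0)+O(X^{-1})$. As $\E$ is dense in $\hat\E$, some element of $\E$ has a matrix of this same form. Multiply that element by a monic common denominator, of degree $d\ge2$, of the entries of its matrix. The result is an element $y\in\E$ whose matrix $\bL$ lies in $\mathcal M_d$, with $\mathbf N=0$, and $\bff'$ solves (\ref{ricc}) for this $\bL$. By Propositions \ref{special} and \ref{tail}, $(\Delta_{p+n})_{n\ge0}$ has finite rank, and so does $(\Delta_n)$.

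Finally, let $h=1+\xi\bff$. Together with $1$, the entries of $\{(x-X)\bff/h\}$ form a basis of the field $\E(x)$ over $K(x)(X)$. Apply what has just been proved with $K(x)$ in place of $K$. By Proposition \ref{ident}, $(1,\xi)\bp_n(x)$ has finite rank.
\end{proof}

\section{From Somos relations to algebraic functions}\label{conv}

Let $\Sigma$ be the linear map $u\otimes w\mapsto u\otimes w+w\otimes u$. By the \emph{germ} of a sequence we mean its class modulo sequences that are eventually zero. Both converse statements will follow from the next result.

\begin{thm}\label{core}
Suppose that
\begin{itemize}
\item[{\rm(A)}] $(D_n)$ has finite rank over $\F$, and has infinitely many non-zero terms;
\item[{\rm(B)}] for each integer $k$, the germs of the sequences $\Sigma(\bp_{n+a}\otimes\bp_{n+b})$, with $a,b\in\Z$ and $a+b=k$, span a finite-dimensional space over $\F$.
\end{itemize}
Then $1,f_1,\ldots,f_r$ is a basis of a field extension of $\F$.
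\end{thm}

The idea is that the products $\bp_{n+j}\otimes\bp_{n-j}$ obey linear equations whose size and degree are bounded independently of $j$, although the products themselves have degree growing with $j$. The equations must then have other solutions, and partial traces of these will be Lax matrices.

We assume (A) and (B) until the theorem is proved. By (A), the entries of $\Psi$ are linearly independent over $\F$. The letter $C$ denotes constants that may change from line to line, but never depend on $n$ or $j$.

Decompose $\hat\F^m=W_0\oplus W_1$, where $W_0=\hat\F\Psi$ and $W_1$ consists of the vectors with first entry zero. Replacing the first standard basis vector by $\Psi$ does not change degrees of vectors or matrices. Let $A_n$ act as $X^{-n}$ on $W_0$ and as $X^{[n/r]}$ on $W_1$, where $[\,\cdot\,]$ is the integer part. By (\ref{approx}),
\begin{equation}\label{small}
\deg A_n\bp_n\le0,\qquad \deg A_nA_{n'}^{-1}\le|n-n'|,\qquad -r<\deg\det A_n\le0 .
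\end{equation}
The first step belongs to the geometry of numbers over function fields, as developed in \cite{mahler,rw}.

\begin{propn}\label{frames}
There are matrices $B_n\in GL_m(K[X])$, for $n\ge0$, with
\begin{equation}\label{frame}
\deg(A_nB_n)^{\pm1}\le C .
\end{equation}
There is also an $N$ such that any $N$ consecutive convergents span $\F^m$.
\end{propn}
\begin{proof}
We first show that runs of zeros in $(D_n)$ have bounded length. Let $R$ be the rank, and choose $a_0<\cdots<a_R$ of equal parity with all $D_{a_s}\ne0$. Suppose that $b\ge a_R$ and that $D_b\ne0$ is followed by $a_R$ zeros. Then
$$\big(D_{(a_s+a_t)/2}\,D_{b+(a_s-a_t)/2}\big)_{0\le s,t\le R}$$
is triangular with non-zero diagonal. It is the submatrix of (\ref{rank}) with $k=b-a_0$, $n=(a_s+a_0)/2$ and $i=(a_t-a_0)/2$, which is a contradiction.

Next suppose that $0\ne w\in K[X]^m$ and $\deg A_nw\le-3$. The first entry $q$ of $w$ is then non-zero, with $\deg q\le n-3$ and $\deg\{qf_l\}\le-[n/r]-3$. So both $q$ and $Xq$ solve (\ref{orth}), and $D_n=0$. Since runs of zeros are bounded, (\ref{small}) gives
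\begin{equation}\label{bad}
\deg A_nw\ge-C\quad\text{for all $n\ge0$ and all non-zero $w\in K[X]^m$.}
\end{equation}

Choose $B_n$ to minimize the sum of the degrees of the columns of $A_nB_n$. The leading coefficient vectors of these columns are independent, since otherwise a column operation would lower the sum. The sum therefore equals $\deg\det A_n$. By (\ref{bad}) and (\ref{small}), each column has bounded degree, and the adjugate formula bounds the inverse. This proves (\ref{frame}).

For the last assertion, we show by induction on $e\le m$ that any $N_e$ consecutive convergents span a space of dimension at least $e$, for a suitable $N_e$. The case $e=1$ has been done. Let $e\le r$, and suppose that the $\bp_n$ with $n_1\le n<n_2+N_e$ span a space of dimension exactly $e$. Let $w\in\bigwedge^eK[X]^m$ be its Pl\"ucker vector, scaled to have coprime entries. For $n_1\le n\le n_2$, some exterior product of $e$ of the vectors $\bp_n,\ldots,\bp_{n+N_e-1}$ is a non-zero polynomial multiple of $w$. Thus $\deg A_nw\le C$ by (\ref{small}), while $\deg A_nw\ge-C$ by (\ref{frame}). On the other hand, for some $\alpha,\beta\in\Z\cup\{-\infty\}$,
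$$\deg A_nw=\max\big(\alpha-n+(e-1)[n/r],\ \beta+e[n/r]\big).$$
Up to a bounded error, the two expressions are linear in $n$, with slopes at most $-1/r$ and at least $1/r$ respectively. So $n_2-n_1$ is bounded, which gives $N_{e+1}$.
\end{proof}

By (\ref{small}) and (\ref{frame}), the polynomial vectors $B_n^{-1}\bp_{n'}$ and matrices $B_n^{-1}B_{n'}$ satisfy
\begin{equation}\label{local}
\deg B_n^{-1}\bp_{n'}\le C+|n-n'|,\qquad \deg B_n^{-1}B_{n'}\le C+|n-n'| .
\end{equation}
We shall use Cramer's rule in the following form. If a homogeneous linear system over $\F$ has $M$ unknowns and polynomial coefficients of degree at most $C$, then its solution space is spanned by polynomial vectors of degree at most $MC$. The number of equations is irrelevant, and may be infinite.

\begin{propn}\label{cramer}
For each $j\ge0$, the map $\Sigma$ is an $\F$-linear combination of polynomial endomorphisms $\Lambda$ of $\F^m\otimes\F^m$ that take values in the symmetric tensors and satisfy
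\begin{equation}\label{twist}
\deg\big((A_n\otimes A_n)\,\Lambda\,(A_{n+j}\otimes A_{n-j})^{-1}\big)\le C\quad\text{for all large }n .
\end{equation}
The constant $C$ does not depend on $j$.
\end{propn}
\begin{proof}
Put $u_{ab}(n)=(B_n\otimes B_n)^{-1}\Sigma(\bp_{n+a}\otimes\bp_{n+b})$. By (B), the germs of the $u_{ab}$ with $0\le a+b\le2N$ are spanned over $\F$ by finitely many of them. By (\ref{local}), these finitely many are polynomial vectors of bounded degree. List all their coefficients in a vector $\bv_n\in K^s$. Then, for all integers $a,b$ with $0\le a+b\le2N$, there is an $m^2\times s$ matrix $\beta_{ab}$ over $\F$ such that
\begin{equation}\label{beta}
u_{ab}(n)=\beta_{ab}\bv_n\quad\text{for all large }n .
\end{equation}

Now fix $j$, and put $t_{ab}(n)=\bp_{n+j+a}\otimes\bp_{n-j+b}$ for $0\le a,b\le N$. Choose $n_1\ge j$ so that (\ref{beta}) holds for all the pairs $(j+a,-j+b)$ when $n\ge n_1$. Consider the following linear conditions on unknown $m^2\times s$ matrices $\gamma_{ab}$ over $\F$, where $0\le a,b\le N$, imposed for all $n\ge n_1$:
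\begin{itemize}
\item[(i)] the vectors $\gamma_{ab}\bv_n$ satisfy every $\F$-linear relation satisfied by the $t_{ab}(n)$;
\item[(ii)] $(B_n^{-1}B_{n+1})^{\otimes2}\gamma_{ab}\bv_{n+1}=\gamma_{a+1,b+1}\bv_n$ for $0\le a,b<N$.
\end{itemize}
The $t_{ab}(n)$ span $\F^m\otimes\F^m$. So (i) says that there is a unique linear map $\Lambda^{(n)}$ with
\begin{equation}\label{lam}
\Lambda^{(n)}t_{ab}(n)=(B_n\otimes B_n)\gamma_{ab}\bv_n .
\end{equation}
Condition (ii) says that $\Lambda^{(n)}$ and $\Lambda^{(n+1)}$ agree on the vectors $t_{ab}(n+1)=t_{a+1,b+1}(n)$ with $a,b<N$, and these also span. Thus every solution gives a single map $\Lambda$, which depends linearly on the solution. By (\ref{beta}), $\gamma_{ab}=\beta_{j+a,-j+b}$ is a solution, and it gives $\Lambda=\Sigma$.

The number of unknowns does not depend on $j$. By (\ref{local}), the $t_{ab}(n)$ have polynomial coordinates of degree at most $C$ in the basis $B_{n+j}\otimes B_{n-j}$. Cramer's rule shows that in (i) it is enough to use polynomial relations of degree at most $C$. The coefficients in (ii) have bounded degree by (\ref{local}), as the entries of $\bv_n$ lie in $K$. A second use of Cramer's rule shows that the solution space is spanned by polynomial solutions of degree at most $C$.

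Take such a solution. For each $n\ge n_1$, choose $m^2$ independent vectors among the $t_{ab}(n)$, and let $T_n$ be their coordinate matrix in the basis $B_{n+j}\otimes B_{n-j}$. Then (\ref{lam}) gives
$$(B_n\otimes B_n)^{-1}\Lambda\,(B_{n+j}\otimes B_{n-j})=T_n'T_n^{-1},$$
where $T_n$ and $T_n'$ are polynomial matrices of degree at most $C$. The right side has bounded degree because $\deg\det T_n\ge0$, so (\ref{twist}) follows from (\ref{frame}). Multiplying $\Lambda$ by $\det T_{n_1}$ makes it polynomial, and changes $C$ by a bounded amount. Finally, replace $\Lambda$ by $\frac12\Sigma\Lambda$. This preserves (\ref{twist}), since $\Sigma$ commutes with $A_n\otimes A_n$, and $\Sigma=\frac12\Sigma^2$ remains in the span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Split the tensor square into the four spaces $W_a\otimes W_b$, labelled by $ab\in\{00,01,10,11\}$, and call $a+b$ the \emph{level}. Write $\Lambda_{\alpha,\beta}$ for the block of $\Lambda$ that maps the space $\beta$ to the space $\alpha$.

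Let $j$ run through the positive multiples of $r$. Since $\Sigma_{01,01}$ is the identity, we can choose a map $\Lambda=\Lambda_j$ from Proposition \ref{cramer} with $\Lambda_{01,01}\ne0$. Put
$$U_j=\Lambda_{01,01},\qquad V_j=\Lambda_{10,10},\qquad Z_j=\Lambda_{11,11},\qquad \kappa_n=n+[n/r].$$
On level $\ell$, the map $A_n\otimes A_n$ acts as $X^{-2n+\ell\kappa_n}$. The map $A_{n+j}\otimes A_{n-j}$ differs from it only by a factor $X^{-\kappa_j}$ on $01$ and a factor $X^{\kappa_j}$ on $10$. Letting $n\to\infty$ in (\ref{twist}), we see that all blocks of $\Lambda_j$ that raise the level are zero. The same inequality gives
\begin{equation}\label{blocks}
\deg\Lambda_{00,00}\le C,\qquad \deg Z_j\le C,\qquad \deg U_j\le C-\kappa_j .
\end{equation}
Since $\Lambda_j$ has symmetric values, the blocks $\Lambda_{10,01}$ and $\Lambda_{01,10}$ are copies of $U_j$ and $V_j$ respectively.

\emph{Step 1: the degrees of the $V_j$ are not bounded above.} Suppose that they are. Then every $\Lambda$ in the $K$-span $\mathcal H$ of the $\Lambda_j$ has no level-raising blocks, and its level-preserving blocks have degree at most $C$. Conjugation by $A_n\otimes A_n$ fixes the latter blocks, and makes the level-lowering blocks tend to zero as $n\to\infty$. By (\ref{frame}), the polynomial matrix $(B_n\otimes B_n)^{-1}\Lambda(B_n\otimes B_n)$ therefore has degree at most $C$ for all large $n$, with $C$ independent of $\Lambda$. So every finite-dimensional subspace of $\mathcal H$ embeds in one fixed finite-dimensional space, and $\dim_K\mathcal H<\infty$. In a finite-dimensional $K$-space of matrices over $\hat\F$, only finitely many degrees occur. This contradicts $U_j\ne0$ and $\deg U_j\to-\infty$.

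\emph{Step 2: a first partial trace.} Let $\mathcal E$ be the algebra of $m\times m$ matrices over $\F$ that have $\Psi$ as an eigenvector. The eigenvalue defines a homomorphism $\mathcal E\to\hat\F$, which is injective because the entries of $\Psi$ are independent. So $\mathcal E$ is a field. The form $\tr(LL')$ on $\mathcal E$ is non-degenerate, as $\tr(LL^{-1})=m\ne0$.

Let $L_j=\tr_2\Lambda_j$ be the trace over the second tensor factor. It is a matrix over $\F$. It preserves $W_0$ because $\Lambda_j$ does not raise the level, so $L_j\in\mathcal E$. Its diagonal block on $W_1$ is $V_j+\tr_2Z_j$. By Step 1 and (\ref{blocks}), $\deg L_j$ is not bounded above. Expanding $L_j$ in a pair of dual bases of $\mathcal E$, we find a fixed $L\in\mathcal E$ for which $\deg\tr(L_jL)$ is not bounded above.

\emph{Step 3: the other partial trace.} Let $y$ and $\bar L$ be the diagonal blocks of $L$ on $W_0$ and $W_1$, and put
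$$L_j'=\tr_1\big(\Lambda_j(L\otimes1)\big).$$
The map $\Lambda_j(L\otimes1)$ does not raise the level, so again $L_j'\in\mathcal E$. The diagonal block of $L_j'$ on $W_1$ is
$$\bar L_j'=yU_j+\tr_1\big(Z_j(\bar L\otimes1)\big),$$
which has degree at most $C$ by (\ref{blocks}). However, $\tr L_j'=\tr(L_jL)$ takes values of arbitrarily large degree. So for some $j$ the eigenvalue $y'$ of $L_j'$ on $\Psi$ satisfies $\deg y'>\deg\bar L_j'$. Then $y'-\bar L_j'$ is invertible, and the kernel of $y'-L_j'$ is the line spanned by $\Psi$.

Solving for this kernel shows that $f_1,\ldots,f_r\in\F(y')$. As $y'$ is an eigenvalue of an $m\times m$ matrix over $\F$, the field $\F(y')$ has degree at most $m$. It contains the $m$ independent elements $1,f_1,\ldots,f_r$, which are therefore a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Taking $\xi=0$ gives (A). A symmetric tensor is determined by its values on $(1,\xi)\otimes(1,\xi)$ for a fixed finite set of $\xi\in K^r$. The dimension in (B) is thus at most the sum of the ranks of finitely many sequences $(1,\xi)\bp_n$, and Theorem \ref{core} applies.
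\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
By Proposition \ref{ident}, the $D_n$ are those of (\ref{dets}) with $r=1$ and $f_1=G$. If $G$ is rational they are eventually zero, and if $G$ is quadratic they have finite rank by Theorem \ref{main}(a).

Conversely, suppose that $G$ is irrational and that $(D_n)$ has finite rank. Kronecker's theorem says that a series whose Hankel determinants eventually vanish is rational, so (A) holds. To get (B), it suffices to show that a relation $\sum_i\alpha_iD_{n+a_i}D_{n+b_i}=0$ for large $n$, with $\alpha_i\in K[X]$, forces the symmetric polynomial matrix
$$\mathbf T_n=\sum_i\alpha_i\,\Sigma(\bp_{n+a_i}\otimes\bp_{n+b_i})$$
to vanish for large $n$. By (\ref{approx}), $\bp_n=(D_n,D_nG+\varepsilon_n)^T$ with $\deg\varepsilon_n<-n$. Hence
$$\mathbf T_n=\begin{pmatrix}0&\mu_n\\ \mu_n&2G\mu_n+O(X^{C-2n})\end{pmatrix},\qquad \mu_n=\sum_i\alpha_i(D_{n+a_i}\varepsilon_{n+b_i}+\varepsilon_{n+a_i}D_{n+b_i}).$$
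Thus $\mu_n$ is a polynomial of bounded degree, and $\deg\{G\mu_n\}\to-\infty$. Since $G$ is irrational, the map $\mu\mapsto\{G\mu\}$ is injective, and on polynomials of bounded degree its values have only finitely many degrees. So $\mu_n=0$ for large $n$. The remaining entry is then a polynomial of negative degree, and $\mathbf T_n=0$. By Theorem \ref{core}, $G$ is quadratic.
\end{proof}

\begin{remark}
Finite rank in Theorem \ref{quad} cannot be weakened to the existence of one Somos relation. If $G$ is any series in $X^{-4}$, then $D_n=0$ for $n\equiv1,2\pmod4$, so $D_nD_{n+2}=0$ for all $n$. Nor can $D_n$ be replaced by $\Delta_n$: every J-fraction $1/(X+v_1-1/(X+v_2-\cdots))$ has $\Delta_n=1$, and over $\mathbb Q$ all but countably many of these are transcendental. We have not decided whether one relation suffices when no $D_n$ vanishes, or whether the denominators alone suffice in Theorem \ref{main}(b) when $r\ge2$.
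\end{remark}

\appendix
\section{Appendix: Independence of second order theta vectors}

Call a set of $2^g$ distinct elements of $\frac12\Z_{\ge0}$, congruent modulo 1, an \emph{index set} of genus $g$.

\begin{propn}\label{indep}
For all $r,g\ge1$ there is a curve of genus $g$, with a function $X$ having polar divisor $P+rQ$, such that $\det(\Theta_T(j\bz))_{j\in J,T}\ne0$ for every index set $J$ of genus $g$.
\end{propn}
\begin{proof}
Start with the $w$-sphere, with $X=w+w^{-r}$, $P=\infty$ and $Q=0$. For each small $b>0$ there is a unique large $a>0$ with $X(a)=X(b)$. Given $g$ distinct pairs $(a_i,b_i)$ of this kind, put
$$\mu_i=\frac{a_i}{b_i},\qquad \chi_{ik}=\frac{(a_i-a_k)(b_i-b_k)}{(a_i-b_k)(b_i-a_k)},\qquad
F_T(j)=\sum_{\varepsilon\in\{\pm1\}^T}\ \prod_{i\in T}\mu_i^{j\varepsilon_i}\prod_{\substack{i<k\text{ in }T\\ \varepsilon_i=\varepsilon_k}}\chi_{ik}.$$
We claim that the pairs can be chosen so that $\det(F_T(j))\ne0$ for every index set. For $g=0$ the determinant is $F_\emptyset=1$. Suppose that $g-1$ pairs have been chosen, and let $b_g\to0$. Then $\mu_g\to\infty$ and $\chi_{ig}\to\mu_i^{-1}$. For $T\subset\{1,\ldots,g-1\}$, the function $F_T$ does not depend on $b_g$, while $F_{T\cup\{g\}}(j)=O(\mu_g^j)$ for $j\ge0$, and
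$$\mu_g^{-j}F_{T\cup\{g\}}(j)\longrightarrow F_T(j-\tfrac12)\prod_{i\in T}\mu_i^{-1/2}\qquad(j>0).$$
Take the Laplace expansion along the columns whose label contains $g$. The highest power of $\mu_g$ occurs only when these columns are matched with the upper half of $J$. Up to a non-zero factor, its coefficient tends to a product of two determinants of genus $g-1$. Their index sets are the lower half of $J$, and the upper half shifted by $-\frac12$, so both are non-zero. Each of our countably many determinants is thus a non-zero analytic function of $b_g$, and some $b_g$ avoids all their zeros. This proves the claim.

For small $\delta>0$ and each $i$, remove the discs around $a_i$ and $b_i$ that lie over a small disc centred at $X(a_i)$, and insert the annulus $u^2=(X-X(a_i))^2-\delta$. The result is a curve of genus $g$ on which $X$ still has polar divisor $P+rQ$. As $\delta\to0$, it degenerates to the sphere with each $a_i$ identified with $b_i$. Take the vanishing cycles, suitably oriented, as $a$-cycles. By the standard degeneration formulae (\cite[Chapter III]{fay}, \cite[Chapter IIIb, \S5]{tata}), $\mathrm{Im}\,\Pi_{ii}\to\infty$, while $\bz$ and the off-diagonal periods converge, with
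$$\exp(2\pi\ri z_i)\to\mu_i,\qquad \exp(2\pi\ri\Pi_{ik})\to\chi_{ik}\quad(i\ne k).$$
In the limit, the only terms of $\Theta_T$ that survive rescaling are those with $n_i=\pm1$ for $i\in T$ and $n_i=0$ otherwise. Precisely,
$$\Theta_T(j\bz)\,\exp\Big(-\frac{\pi\ri}{2}\sum_{i\in T}\Pi_{ii}+\pi\ri\sum_{i<k\text{ in }T}\Pi_{ik}\Big)\longrightarrow\pm F_T(j),$$
where the sign depends only on $T$ and on $j$ modulo 1. So each determinant $\det(\Theta_T(j\bz))$ is a non-zero analytic function of $\delta$, and all but countably many small $\delta$ have the required property.
\end{proof}

\end{document}
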